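# Counting the realizations of a degree sequence: #P-completeness and a hereditary dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that counting the graphs with a given degree sequence is #P-complete. The same holds for bipartite and directed graphs. We then determine the complexity of the problem on every hereditary class whose membership depends only on the degree sequence. It is #P-hard if the class contains all split graphs, and it is solvable in polynomial time otherwise. Finally, we prove that counting realizations up to isomorphism, the counting version of unigraph recognition, is #P-hard, even on a class where labelled counting is easy.

## 1. Introduction

Graphs are finite and simple unless stated otherwise. For $d=(d_1,\dots,d_n)$, let $\mathrm{lab}(d)$ be the number of graphs on $[n]$ in which vertex $i$ has degree $d_i$. Let $\mathrm{iso}(d)$ be the number of isomorphism classes of these graphs.

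The Erdős–Gallai theorem decides whether these numbers are zero. Tyshkevich's classification of unigraphs [18] decides whether $\mathrm{iso}(d)=1$. Behind both lies a more basic question: can one compute how many graphs have a given degree sequence?

Call a graph class a *Rao ideal* if it is closed under taking induced subgraphs and under replacing a graph by any other with the same degree sequence. These classes are the down-sets of Rao's order [16, 5], and they are the subject of [1]. Examples are the threshold graphs, the split graphs, and the graphs of degree at most a fixed constant. Barrus, Trenk and Whitman [2] showed that the hereditary closure of the unigraphs is a Rao ideal, and they characterized it. We settle the complexity of the counting question in general and, for labelled graphs, on every Rao ideal.

### Previous results

*Approximation and sampling.* Jerrum, Sinclair and Vigoda [12] gave a fully polynomial randomized approximation scheme for bipartite degree sequences. In 2026, rapid mixing of the switch chain was announced for all bipartite sequences [8] and for all graphic sequences [15].

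*Exact algorithms.* Polynomial algorithms are known in special cases, such as bipartite sequences with bounded degrees on one side (Miller and Harrison [14]).

*Hardness.* If the input may also forbid edges, the problem contains the permanent and is #P-complete [19]. With degrees alone, hardness was open. Greenhill's survey [10, §2] records that exact counting "is not known to be #P-complete, and similarly for bipartite or directed variants". I know of no later resolution, and of no hardness result for $\mathrm{iso}$.

For matrices with arbitrary nonnegative integer entries and margins written in binary, hardness is due to Dyer, Kannan and Mount [7]. Pak and Panova conjectured that it persists for unary margins (see [11]). We prove that statement along the way. The recent preprint [13] also invokes unary hardness for such matrices, so I claim no priority for it.

### New results

All reductions are deterministic polynomial-time Turing reductions.

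**Theorem 1.** *Computing $\mathrm{lab}(d)$ is #P-complete, even when $d$ is the degree sequence of a split graph. Counting 0/1 matrices with given row and column sums is also #P-complete, as is counting digraphs with given in- and out-degrees.*

**Theorem 2.** *Let $\mathcal C$ be a Rao ideal, and consider computing $\mathrm{lab}(d)$ for degree sequences of graphs in $\mathcal C$. If $\mathcal C$ contains every split graph, the problem is #P-hard. Otherwise it is solvable in polynomial time.*

Thus, unless $\mathrm{FP}=\#\mathrm P$, the split graphs form the unique minimal hard Rao ideal. The class studied in [2] omits split graphs on eight vertices, so it lies on the easy side.

Let $\mathcal S_2$ be the class of graphs that can be partitioned into a clique and a stable set whose vertices have degree at most 2.

**Theorem 3.** *Computing $\mathrm{iso}(d)$ is #P-hard, even for degree sequences of graphs in $\mathcal S_2$.*

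We use the following standard observation several times.

**Lemma 4.** *Suppose the vertex set is $K\sqcup S$ and $\sum_{v\in K}d_v-\sum_{v\in S}d_v=|K|(|K|-1)$. Then in every realization $K$ is a clique and $S$ is stable.*

*Proof.* The left side equals $2e(K)-2e(S)$, where $e(X)$ is the number of edges inside $X$. ∎

In particular $\mathcal S_2$ is a Rao ideal. It omits the split graph $K_5-e$. So on $\mathcal S_2$ labelled counting is polynomial, while unlabelled counting is #P-hard.

## 2. Labelled counting is hard

Write $|c|$ for the sum of the entries of a nonnegative vector $c$. Let $B(r,c)$ be the number of 0/1 matrices with row sums $r$ and column sums $c$. Let $T(r,c)$ be the corresponding number of nonnegative integer matrices.

**Proposition 5.** *Both $B$ and $T$ are #P-hard to compute when the margins are positive integers written in unary.*

Since no entry can be forbidden, we do not build local gadgets. We encode a graph in the power sums of the column sums, modulo a prime. Its number of perfect matchings then appears as one coefficient of a polynomial that the oracle can evaluate. Interpolation and reduction modulo many primes are familiar from [19, 4].

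### 2.1 A polynomial that the oracle evaluates

Let $e_a$, $h_a$ and $P_a$ be the elementary, complete homogeneous and power-sum symmetric polynomials of degree $a$ in $x_1,\dots,x_n$. Write $(x)_a=x(x-1)\cdots(x-a+1)$. Let $\mathcal U$ be the linear map on polynomials defined by
$$\mathcal U(x_1^{a_1}\cdots x_n^{a_n})=(x_1)_{a_1}\cdots(x_n)_{a_n}.$$

**Lemma 6.** *Let $r=(r_1,\dots,r_m)$ and $c=(c_1,\dots,c_n)$ be nonnegative integer vectors with $N=|c|-|r|\ge0$. Let $(r,1^N)$ be $r$ followed by $N$ ones. Then*
$$B\big((r,1^N),c\big)=\frac{N!}{c_1!\cdots c_n!}\;\big(\mathcal U(e_{r_1}\cdots e_{r_m})\big)(c).$$
*The same holds with $T$ and $h$ in place of $B$ and $e$.*

*Proof.* The coefficient of $x^a$ in $e_{r_1}\cdots e_{r_m}$ counts the fillings of the first $m$ rows that have column sums $a$. For $T$, the product of the $h_{r_i}$ does the same. If $a\le c$, the last $N$ rows can then be filled in $N!/\prod_j(c_j-a_j)!$ ways. Otherwise they cannot be filled. In both cases the number is $N!\prod_j (c_j)_{a_j}/c_j!$. ∎

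### 2.2 A coefficient that counts perfect matchings

The next lemma is an algebraic form of the Isserlis–Wick formula for Gaussian moments. Write $\partial_j=\partial/\partial x_j$.

**Lemma 7.** *Let $f=f_1\cdots f_{2k}$ have degree $R$, where each $f_i\in\mathbb Z[x_1,\dots,x_n]$ is homogeneous of positive degree. Let $p>R$ be prime, and let $\tau\in\mathbb Z^n$ satisfy $f_i(\tau)\equiv0\pmod p$ for all $i$. Put*
$$W_{il}=\sum_{j=1}^n\tau_j\,(\partial_jf_i)(\tau)\,(\partial_jf_l)(\tau).$$
*Then*
$$[z^{R-k}]\,(\mathcal Uf)(z\tau)\equiv(-1)^k\sum_{M}\prod_{\{i,l\}\in M}W_{il}\pmod p,$$
*where $M$ ranges over the partitions of $[2k]$ into pairs.*

*Proof.* Let $\lambda(t)=\log(1+t)-t=\sum_{a\ge2}(-1)^{a-1}t^a/a$. For every polynomial $g$ and every constant vector $c$,
$$(\mathcal Ug)(c)=\Big(\exp\Big(\sum_jc_j\lambda(\partial_j)\Big)g\Big)(c).\tag{1}$$
To check this, apply both sides, coefficient by coefficient in $t$, to $g=\exp(\sum_jx_jt_j)$. Both give $\prod_j(1+t_j)^{c_j}$. So (1) holds for all monomials, and hence for all polynomials.

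Put $D_a=\sum_j\tau_j\partial_j^a$, and take $g=f$ and $c=z\tau$ in (1). Since $f$ is homogeneous,
$$(\mathcal Uf)(z\tau)=\sum_{s\ge0}\frac1{s!}\sum_{a_1,\dots,a_s\ge2}\ \prod_{i=1}^s\frac{(-1)^{a_i-1}}{a_i}\cdot z^{R+s-\sum_i a_i}\,(D_{a_1}\cdots D_{a_s}f)(\tau).$$
A term contributes to $z^{R-k}$ only if $\sum_i a_i=k+s$. As every $a_i\ge2$, this forces $s\le k$ and $\sum_i a_i\le 2k\le R$. In particular, the denominators of these terms are prime to $p$.

If $s<k$, the differential operator has order less than $2k$. Every term of its Leibniz expansion then leaves some $f_i$ undifferentiated, and so vanishes at $\tau$ modulo $p$.

If $s=k$, every $a_i$ equals 2. The coefficient is therefore congruent to
$$\frac{(-1)^k}{2^kk!}(D_2^kf)(\tau).$$
In the Leibniz expansion of $D_2^kf$, a term survives modulo $p$ only if each $f_i$ receives exactly one derivative. Each copy of $D_2$ then acts on two factors $f_i,f_l$ and contributes $W_{il}$. Each partition into pairs arises in $2^kk!$ ways. ∎

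### 2.3 Proof of Proposition 5

Let $H$ be a graph on $[m]$, where $m=2k\ge2$. Computing its number $\mathrm{pm}(H)$ of perfect matchings is #P-hard [19].

**Row sums.** For $i\in[m]$ put
$$r_i=4m^3+2mi^2+i,\qquad \rho=\max_i r_i\le7m^3,\qquad R=\sum_ir_i\le 7m^4.$$
For $i<l$ we have $i+l<2m$. So $r_i+r_l$ determines both $i+l$ and $i^2+l^2$, and hence determines $\{i,l\}$. The numbers $r_i+r_l-1$ with $i<l$ are therefore distinct. They all lie in the interval $(\rho,2\rho]$.

**Column sums.** Let $p>2R$ be prime. We construct a vector $\tau$ of positive integers satisfying, modulo $p$,
$$P_a(\tau)\equiv0\quad(1\le a\le\rho),\qquad P_{r_i+r_l-1}(\tau)\equiv\begin{cases}1&\text{if }il\in E(H),\\0&\text{otherwise}\end{cases}\quad(i<l).\tag{2}$$
The matrix $(v^a)_{a,v\in[2\rho]}$ is invertible modulo $p$, because $1,\dots,2\rho$ are distinct nonzero residues. By linear algebra we can find $\mu_1,\dots,\mu_{2\rho}\in\{1,\dots,p\}$ that give the sums $\sum_v\mu_vv^a$, for $a\in[2\rho]$, any prescribed residues. Prescribe them as in (2), and let $\tau$ consist of $\mu_v$ copies of each $v$. It has at most $2\rho p$ entries, each at most $2\rho$.

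**The coefficient.** Newton's identities and (2) give $e_a(\tau)\equiv h_a(\tau)\equiv0$ for $1\le a\le\rho$. Differentiating $\prod_j(1+x_jt)$ and $\prod_j(1-x_jt)^{-1}$ gives
$$\partial_je_a=\sum_{b=0}^{a-1}(-x_j)^{a-1-b}e_b,\qquad \partial_jh_a=\sum_{b=0}^{a-1}x_j^{a-1-b}h_b.$$
Hence, for $1\le a\le\rho$,
$$(\partial_je_a)(\tau)\equiv(-\tau_j)^{a-1},\qquad(\partial_jh_a)(\tau)\equiv\tau_j^{a-1}.$$

Apply Lemma 7 with $f_i=e_{r_i}$. Then $W_{il}\equiv(-1)^{r_i+r_l}P_{r_i+r_l-1}(\tau)$, so (2) gives
$$[z^{R-k}]\,(\mathcal Uf)(z\tau)\equiv(-1)^{R+k}\,\mathrm{pm}(H)\pmod p.\tag{3}$$
With $f_i=h_{r_i}$, the same congruence holds with sign $(-1)^k$.

**The reduction.** For each $z=R,R+1,\dots,2R$ we have $|z\tau|\ge R$. By Lemma 6, one oracle call gives the integer $(\mathcal Uf)(z\tau)$. This is a polynomial in $z$ of degree at most $R$, so interpolation over $\mathbb Q$ recovers it. Then (3) gives $\mathrm{pm}(H)$ modulo $p$.

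Do this for the first $m$ primes exceeding $2R$. By Chebyshev's bound they are $O(R\log R)$, so every query has polynomial size in unary. Their product exceeds $m^m\ge\mathrm{pm}(H)$. The Chinese remainder theorem now gives $\mathrm{pm}(H)$. ∎

### 2.4 Proof of Theorem 1

All three problems are in #P. The matrix problem is hard by Proposition 5.

Let $c$ have $n$ entries and let $|r|=|c|$. By Lemma 4,
$$B(r,c)=\mathrm{lab}(c_1+n-1,\dots,c_n+n-1,\ r_1,r_2,\dots).$$
If the sequence on the right is graphic, its realizations are split graphs. If it is not, we detect this in polynomial time and answer 0.

Finally, $B(r,c)$ counts the digraphs that have a vertex of in-degree 0 and out-degree $r_i$ for each row, and a vertex of in-degree $c_j$ and out-degree 0 for each column. ∎

## 3. The dichotomy

The hardness half of Theorem 2 follows from Theorem 1. For the other half, fix a Rao ideal $\mathcal C$ and a split graph $H\notin\mathcal C$. By enlarging $H$, we may assume that it consists of a clique and a stable set with $k\ge1$ vertices each. Define the constants
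$$t=4^{2k},\qquad q=2t+2,\qquad w=2q^2,\qquad g=3w+2,\qquad h=2q+2g+2.$$
Let $d_1\ge\dots\ge d_n$ be the degree sequence of a graph in $\mathcal C$. Every realization of $d$ belongs to $\mathcal C$.

We construct an approximate form of Tyshkevich's decomposition, in which each cut may have boundedly many exceptional pairs. We then show that the pieces are easy to count. The decomposition is in the spirit of the structure theory of Chudnovsky and Seymour [5], but the proof does not use their results.

### 3.1 An excluded configuration

**Lemma 8.** *No graph in $\mathcal C$ has disjoint $t$-sets $A,A',B,B'$ such that all $A$–$B$ and $A'$–$B'$ pairs are edges, while all $A$–$B'$ and $A'$–$B$ pairs are non-edges.*

*Proof.* Suppose $G\in\mathcal C$ has such sets. Fix bijections $a\mapsto a'$ from $A$ to $A'$ and $b\mapsto b'$ from $B$ to $B'$. Replacing the edges $ab,a'b'$ by $ab',a'b$ preserves degrees. Different choices of $(a,b)$ involve disjoint sets of pairs. So we can create any pattern of edges between $A$ and $B$ without leaving $\mathcal C$ and without changing $G[A]$ or $G[B]$.

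By Ramsey's theorem, each of $A$ and $B$ contains a clique or a stable set of size $2k$. If we find one of each kind, a suitable pattern gives $H\in\mathcal C$, a contradiction. Otherwise we obtain $2K_{2k}\in\mathcal C$ or $K_{2k,2k}\in\mathcal C$.

Now take two copies of $H$. Join $u$ in the first to $v$ in the second whenever $u\ne v$ and $uv\notin E(H)$. This graph is $(2k-1)$-regular on $4k$ vertices, as is $2K_{2k}$. Also joining the two copies of each vertex makes it $2k$-regular, as is $K_{2k,2k}$. Both new graphs contain $H$ as an induced subgraph, so again $H\in\mathcal C$. ∎

### 3.2 Cheap cuts

A *cut* is a vector $x\in\{-1,0,1\}^n$. It *decides* a pair $uv$ if $x_u+x_v\ne0$. It *predicts* an edge if this sum is positive, and a non-edge if it is negative. Write $a^+=\max(a,0)$, and define the *slack*
$$\sigma(x)=\sum_{u<v}(x_u+x_v)^+-\sum_vd_vx_v .$$
For every realization $G$ we have $\sum_vd_vx_v=\sum_{uv\in E(G)}(x_u+x_v)$. So $\sigma(x)$ is the sum of $|x_u+x_v|$ over the pairs on which $G$ violates the prediction. In particular $\sigma(x)\ge0$.

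Call $x$ *cheap* if $\sigma(x)\le w$. Every realization violates at most $w$ predictions of a cheap cut.

**Lemma 9.** *For any disjoint $q$-sets $I,J\subseteq[n]$, some cheap cut decides a pair with one end in each.*

*Proof.* Suppose not. Let $P$ be the set of $I$–$J$ pairs. Split $I=A\cup A'$ and $J=B\cup B'$ into sets of size $t+1$, and let $Z\in\{0,1\}^P$ be the edge pattern described in Lemma 8.

We first find a fractional realization extending $Z$. This means a vector $y\in[0,1]^{\binom{[n]}2}$ with $\sum_uy_{uv}=d_v$ for all $v$, and with $y=Z$ on $P$. If none exists, the separating hyperplane theorem gives $x\in\mathbb R^n$ with
$$\varphi(x):=\sum_{uv\notin P}(x_u+x_v)^++\sum_{uv\in P}Z_{uv}(x_u+x_v)-\sum_vd_vx_v<0.$$
For $\theta>0$, let $x^\theta$ be the cut with $x^\theta_v=\operatorname{sign}(x_v)$ if $|x_v|>\theta$, and $x^\theta_v=0$ otherwise. Then $x=\int_0^\infty x^\theta\,d\theta$. For a fixed pair, $x^\theta_u+x^\theta_v$ never takes both signs as $\theta$ varies. Hence $\varphi(x)=\int_0^\infty\varphi(x^\theta)\,d\theta$, and we may assume that $x$ is a cut.

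If $x$ is cheap, it decides no pair of $P$, so $\varphi(x)=\sigma(x)\ge0$. Otherwise $\varphi(x)\ge\sigma(x)-2q^2>0$. Both cases are contradictions, so $y$ exists.

We round $y$ by the classical odd-cycle argument (compare [9]). Choose $y$ with as few non-integer entries as possible, and consider the graph of non-integer pairs. The incidence vectors of its edges are linearly independent, since moving along a dependence would make another entry integral. It has no vertex of degree 1, since $d$ is integral. Its nontrivial components are therefore odd cycles, and $y=\frac12$ on them. The number of cycles is even, because $\sum y_{uv}=|d|/2$ is an integer.

Two cycles can be removed using any pair $uv$ with one end on each. Flip the 0/1 value $y_{uv}$. Then round each cycle alternately up and down, so that the two cycle edges at $u$, and the two at $v$, compensate for the flip.

The graph $P$ is triangle-free. So while at least three cycles remain, we can remove two of them using a pair outside $P$. Only the last step can alter a pair of $P$. We obtain a realization that agrees with $Z$ on all but at most one pair. Deleting a suitable vertex from each of $A,A',B,B'$ contradicts Lemma 8. ∎

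### 3.3 The decomposition

Say that a cut has *type* $(a,b)$ if it has $a$ entries equal to $1$ and $n-b$ entries equal to $-1$, so that $0\le a\le b\le n$. A cheap cut $x$ of type $(a,b)$ satisfies
$$\begin{aligned}
x_v=1&\ \Rightarrow\ d_v\ge b-1-w,\\
x_v=0&\ \Rightarrow\ a-w\le d_v\le b+w,\\
x_v=-1&\ \Rightarrow\ d_v\le a+w.
\end{aligned}\tag{4}$$

Let $x^{a,b}$ equal $1$ on $[1,a]$, $0$ on $(a,b]$, and $-1$ on $(b,n]$. Since $d$ is sorted, this cut has the least slack among the cuts of its type.

Call two types *nested* unless one is strictly larger than the other in both coordinates. Greedily choose an inclusion-maximal family of pairwise nested types $(a,b)$ for which $x^{a,b}$ is cheap. It contains $(0,n)$, so we can list it as $(a_j,b_j)$, $0\le j\le s$, with
$$0=a_0\le a_1\le\dots\le a_s\le b_s\le\dots\le b_1\le b_0=n.$$
Write $x^j=x^{a_j,b_j}$, and let $\Gamma$ be the set of all the $a_j$ and $b_j$. Call a vertex $v$ *firm* if both of the integers $v$ and $d_v$ are at distance more than $g$ from $\Gamma$.

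**Lemma 10.** *Every cheap cut agrees with some $x^j$ on all firm vertices.*

*Proof.* Let $x$ be cheap of type $(a,b)$. Then $x^{a,b}$ is cheap too. We claim that some $j$ satisfies
$$|a-a_j|\le2w+1\quad\text{and}\quad|b-b_j|\le2w+1.$$
This is clear if $(a,b)$ is in the family. Otherwise, by maximality, it is not nested with some $(a_j,b_j)$. Suppose $a>a_j$ and $b>b_j$; the other case is symmetric.

For distinct $u\in(a_j,a]$ and $v\in(b_j,b]$, the cut $x^{a,b}$ predicts an edge $uv$, while $x^j$ predicts a non-edge. A realization violates one of the two predictions, so there are at most $2w$ such pairs. Both intervals are nonempty, so each has at most $2w+1$ elements. This proves the claim.

Let $v$ be firm. The claim gives $x^{a,b}_v=x^j_v$. It also shows that $d_v$ is at distance more than $w+1$ from both $a$ and $b$. So at most one of the three conclusions in (4) holds for $v$. Applying (4) to both $x$ and $x^{a,b}$ gives $x_v=x^{a,b}_v$. ∎

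Partition the vertices into the sets
$$K_j=(a_{j-1},a_j],\qquad S_j=(b_j,b_{j-1}]\qquad(1\le j\le s),\qquad U=(a_s,b_s].$$
*Piece $j$* is the set of $K_j$–$S_j$ pairs. The *core* is the set of pairs inside $U$. No cut $x^i$ decides a pair in a piece or in the core. Lemmas 9 and 10 therefore give the following.

**Corollary 11.** *For each $j$, at least one of $K_j$ and $S_j$ has fewer than $q$ firm vertices. The set $U$ has fewer than $2q$ firm vertices.*

Call the remaining pairs *external*. They have two properties, both immediate from the definition of the cuts $x^j$.

- **(E1)** Each external pair is decided by the cuts $x^j$ in a nonempty interval of indices $j$, and they all make the same prediction.
- **(E2)** Each external pair at a vertex of $K_j\cup S_j$ is decided by $x^{j-1}$ or $x^j$. Each external pair at a vertex of $U$ is decided by $x^s$.

### 3.4 The algorithm

For a vertex with a prescribed degree, its *co-degree* is the number of its possible neighbours minus that degree. The following lemma extends the dynamic programme of [14].

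**Lemma 12.** *For instances with at most $n$ vertices, the following can be counted in time $n^{O(h)}$:*

1. *graphs with prescribed degrees, if all but $h$ vertices have degree or co-degree at most $h$;*
2. *bipartite graphs on sides $X,Y$ with prescribed degrees, if all but $h$ vertices of $X$ have degree or co-degree at most $h$.*

*Proof.* Delete vertices one at a time, summing over the neighbourhood of the deleted vertex. In case 2, delete only vertices of $Y$, in a fixed order.

The number of completions depends only on the number of deleted vertices and on a multiset of residual degrees. This is the multiset for all remaining vertices in case 1, and for $X$ in case 2. Residual degrees and co-degrees never increase, and a state in which one is negative has no completions.

Every other reachable state therefore still satisfies the hypothesis. Its multiset has at most $3h+2$ distinct values, so there are $n^{O(h)}$ states. A transition specifies how many neighbours have each residual degree, and its weight is a product of binomial coefficients. There are $n^{O(h)}$ transitions from each state. ∎

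*Proof of Theorem 2.* For a realization, let $D_j$ be the set of pairs on which it violates $x^j$. Then $D_0=\varnothing$ and $|D_j|\le w$.

Call a sequence $(D_0,\dots,D_s)$ *consistent* if each $D_j$ consists of at most $w$ pairs decided by $x^j$, and if $D_{j-1}$ and $D_j$ agree on the pairs decided by both cuts. By (E1), a consistent sequence specifies exactly one choice of external edges. Every realization arises from exactly one consistent sequence.

By (E2), the degree $\delta_v$ still required at $v\in K_j\cup S_j$ inside piece $j$ depends only on $D_{j-1}$ and $D_j$. For $v\in U$, the degree $\delta_v$ required inside the core depends only on $D_s$. Hence
$$\mathrm{lab}(d)=\sum_{(D_0,\dots,D_s)\text{ consistent}}C(D_s)\prod_{j=1}^sB_j(D_{j-1},D_j),\tag{5}$$
where $B_j$ counts the ways to fill piece $j$ with the required degrees, and $C$ counts the ways to fill the core. Each $D_j$ has $n^{O(w)}$ possible values, and consistency involves only consecutive terms. So (5) can be evaluated as a product of matrices of polynomial size.

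It remains to compute the entries. Let $X$ be $U$, or a side of a piece with fewer than $q$ firm vertices. Put
$$(\alpha,\beta)=\begin{cases}(b_j,b_{j-1})&\text{if }X=K_j,\\(a_{j-1},a_j)&\text{if }X=S_j,\\(a_s,b_s)&\text{if }X=U.\end{cases}$$
A vertex $v\in X$ has at most $\beta-\alpha$ possible neighbours in its piece or in the core. Its predicted external degree is $\alpha-1$ if $X=K_j$, and $\alpha$ otherwise. At most $2w$ of these predictions are violated, so
$$|\delta_v-(d_v-\alpha)|\le2w+1.$$

No point of $\Gamma$ lies strictly between $\alpha$ and $\beta$. So if $d_v$ is within $g$ of $\Gamma$, then $d_v\le\alpha+g$ or $d_v\ge\beta-g$. In that case the required degree or co-degree of $v$ is at most $g+2w+1\le h$.

Every other vertex of $X$ is either firm or has its index within $g$ of $\Gamma$. There are fewer than $2q$ vertices of the first kind. There are at most $2g+2$ of the second kind, since $X$ is an interval between consecutive points of $\Gamma$. This gives at most $h$ exceptions, so Lemma 12 computes every entry in polynomial time. ∎

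## 4. Counting up to isomorphism

Let $M(d)$ be the number of loopless multigraphs on a labelled vertex set with degree vector $d$.

**Lemma 13.** *Let $n\ge3$, and let $d_1,\dots,d_n$ be distinct positive integers with sum $2m$. Then*
$$M(d)=\mathrm{iso}(d_1+n-1,\dots,d_n+n-1,\underbrace{2,\dots,2}_{m}),$$
*and all realizations of the sequence on the right lie in $\mathcal S_2$.*

*Proof.* By Lemma 4, the first $n$ vertices form a clique and the others form a stable set. The clique degrees are distinct and exceed 2, so every isomorphism between realizations fixes each clique vertex. An isomorphism class is therefore the same thing as a multiset of $m$ two-element neighbourhoods in which vertex $i$ occurs $d_i$ times. ∎

We reduce $T$ to values of $M$ at vectors with distinct entries. The key identity, (8) below, is a wall-crossing formula of the kind studied by Paradan and by Boysal and Vergne [3]. We prove it directly.

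### 4.1 Perturbing the margins

Let $I$ index the rows and $J$ the columns. Put $V=I\sqcup J$ and $n=|V|$. We may assume that $I$ and $J$ are nonempty and that $n\ge3$. Put $N=\binom n2$.

Let $s\in\{\pm1\}^V$ equal $1$ on $I$ and $-1$ on $J$, and call $s\cdot d$ the *height* of a vector $d$. Regard the given margins as one positive vector $y\in\mathbb Z^V$ of height 0. Then $T(y)$ counts the multigraphs with degree vector $y$ whose edges all join $I$ to $J$.

We use the following standard theorem on vector partition functions [17, 6].

> Divide the cone of nonnegative vectors of height 0 into chambers by the hyperplanes $\sum_{i\in I'}d_i=\sum_{j\in J'}d_j$, where $I'\subseteq I$, $J'\subseteq J$ and $\varnothing\ne I'\cup J'\ne V$. On the integer points of each closed chamber, $T$ agrees with a polynomial of degree at most $|I||J|$.

Fix $u\in I$ and label the other vertices $1,\dots,n-1$. Define
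$$\pi_i=i\,s_i\quad(i\ne u),\qquad \pi_u=-N,\qquad v=n^2y+\pi.$$
The vector $\pi$ has height 0 and distinct entries, and $\|\pi\|_1=2N<n^2$. So $v$ has height 0 and distinct positive entries.

For $\varepsilon\in\{-1,0,1\}^V$ with $\varepsilon\cdot y\ne0$, the numbers $\varepsilon\cdot y$ and $\varepsilon\cdot v$ have the same sign. The ray $\{y+Lv:L\ge0\}$ therefore lies in one closed chamber. Hence
$$T(y+Lv)\text{ is a polynomial of degree at most }n^2\text{ in the integer }L\ge0.\tag{6}$$

Let $\mathcal E$ be the set of $\varepsilon\in\{-1,0,1\}^V$ with $\varepsilon_u=1$. If $\varepsilon\in\mathcal E$ and $\varepsilon\ne s$, then
$$\varepsilon\cdot\pi=\sum_{i=1}^{n-1}(\varepsilon_is_i-1)\,i\in[-2N,-1].$$
Thus $\varepsilon\cdot v$ is not divisible by $n^2$, and so
$$|\varepsilon\cdot v|\ge1\quad\text{for all }\varepsilon\in\mathcal E\setminus\{s\}.\tag{7}$$

### 4.2 Recovering $T$ from $M$

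We work with formal power series in the variables $x_i$ ($i\in V$), allowing multiplication by Laurent monomials. For a pair $e=ij$ write $x^e=x_ix_j$. Define
$$G=(1-x_u^2)^N\prod_{e\in\binom V2}(1-x^e)^{-1}.$$
Writing $\mathbf 1_u$ for the unit vector at $u$, its coefficients are
$$G(d):=[x^d]G=\sum_{k=0}^N(-1)^k\binom Nk M(d-2k\mathbf 1_u).$$

**Lemma 14.** *If $G(d)\neq0$, then $|\varepsilon\cdot d|\le2N$ for some $\varepsilon\in\mathcal E$.*

*Proof.* Consider terms of the form
$$\pm\, x^\alpha(1-x_u^2)^{|F|}\prod_{e\in F}(1-x^e)^{-1},\qquad F\subseteq\tbinom V2,\quad\|\alpha\|_1\le2(N-|F|).$$
The series $G$ is one such term.

Suppose the component of $u$ in the graph $(V,F)$ is not bipartite. Take an odd closed walk $u=i_0,i_1,\dots,i_\ell=u$ in it, with edges $e_1,\dots,e_\ell$. Put $z_j=x_ux_{i_j}$ for odd $j$, and $z_j=x_u/x_{i_j}$ for even $j$. Then
$$1-x_u^2=\sum_{j=1}^{\ell}(z_{j-1}-z_j)=\sum_{j\text{ odd}}z_{j-1}(1-x^{e_j})-\sum_{j\text{ even}}z_j(1-x^{e_j}).$$
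Substitute this for one factor $1-x_u^2$. In each summand one denominator cancels, and $\|\alpha\|_1$ grows by at most 2. So the term becomes a sum of terms of the same form with smaller $F$.

Repeating this, we write $G$ as a finite sum of such terms in which the component of $u$ is bipartite. For one of these terms, let $\varepsilon$ be $1$ on the side of that component containing $u$, $-1$ on its other side, and $0$ elsewhere. Then $\varepsilon_i+\varepsilon_j=0$ for all $ij\in F$. Every monomial $x^d$ of the term therefore satisfies $|\varepsilon\cdot d|\le\|\alpha\|_1+2|F|\le2N$. ∎

Let $\omega\in\mathbb Z^V$ equal $|J|-1$ on $J$ and $0$ on $I$. Note that $\|\omega\|_1\le2N$. Put $\eta=(-1)^{\binom{|J|}2}$.

**Lemma 15.** *Let $L>|y|+10N^2$ be an integer, and put $y'=y+Lv$. Then*
$$T(y')=\eta\sum_{k=0}^N(-1)^k\binom Nk M(y'-\omega-2k\mathbf 1_u).\tag{8}$$

*Proof.* Define a Laurent polynomial $Q$ by
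$$1-Q=\prod_{e\in\binom I2}(1-x^e)\prod_{e\in\binom J2}(1-x^{-e}).$$
Every exponent vector of $Q$ has height at least 2 and $\ell_1$-norm at most $2N$.

The product of $1-x^e$ over all pairs inside $I$ or inside $J$ equals $\eta x^\omega(1-Q)$. Hence
$$\eta x^\omega(1-Q)\,G=(1-x_u^2)^N\sum_dT(d)x^d.$$
Multiplying by $1+Q+\dots+Q^{2N}$ gives
$$\eta x^\omega(1-Q^{2N+1})\,G=(1+Q+\dots+Q^{2N})(1-x_u^2)^N\sum_dT(d)x^d.$$
We compare coefficients of $x^{y'}$.

On the right, $T$ is supported at height 0. The factor in front of the sum is 1 plus terms of positive height. Since $y'$ has height 0, the coefficient is $T(y')$.

On the left, the coefficient is $\eta\,G(y'-\omega)$ plus a linear combination of values $G(d)$, where $d=y'-\omega-\gamma$ and $\gamma$ is an exponent vector of $Q^{2N+1}$. Each such $d$ satisfies
$$s\cdot d\le2N-2(2N+1)<-2N.$$
For every other $\varepsilon\in\mathcal E$, (7) gives
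$$|\varepsilon\cdot d|\ge L-|y|-2N-2N(2N+1)>2N.$$
So $G(d)=0$ by Lemma 14. Therefore $T(y')=\eta\,G(y'-\omega)$, which is (8). ∎

*Proof of Theorem 3.* Each argument of $M$ in (8) has even sum. It equals $Lv$ plus a vector with entries in $[-2N,|y|]$. Since $v$ has distinct positive entries and $L>|y|+2N$, the argument also has distinct positive entries.

By Lemma 13, an oracle for $\mathrm{iso}$ on $\mathcal S_2$ evaluates the right side of (8). Non-graphic queries are answered by 0 without the oracle.

Evaluate $T(y+Lv)$ in this way for the first $n^2+1$ integers $L>|y|+10N^2$. All queries have size polynomial in $|y|$. By (6), interpolation gives the value at $L=0$, which is $T(y)$. Computing $T(y)$ with $y$ in unary is #P-hard by Proposition 5. ∎
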